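\documentclass{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\setX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ts}{\theta^{\star}}
\newcommand{\VN}{\mathbf{V}^{\mathrm{NCE}}}
\newcommand{\VI}{\mathbf{V}^{\mathrm{IS}}}
\newcommand{\VM}{\mathbf{V}^{\mathrm{MLE}}}
\newcommand{\VU}{\mathbf{V}^{u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ai}{\alpha_{\infty}}
\newcommand{\bi}{\beta_{\infty}}

\title{Noise contrastive estimation with MCMC samples: optimal comparison with MC-MLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
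\maketitle

\begin{abstract}
Noise contrastive estimation (NCE) and Monte Carlo maximum likelihood estimation (MC-MLE) fit an un-normalised model with the help of artificial data-points. Riou-Durand and Chopin proved that NCE has the smaller asymptotic variance when these points are IID, and conjectured that the same is true when they come from MCMC. We disprove this conjecture, and replace it by an optimal inequality. For every Markov kernel with a spectral gap, and every ratio $\tau$ of artificial to actual data-points, we determine the largest factor, over all models, by which the Monte Carlo variance of NCE may exceed that of MC-MLE. This factor is larger than one for every reversible kernel which is not a mixture of IID sampling and staying put. Outside a degenerate case on finite spaces, its supremum over $\tau$ is $(\alpha+\beta)^2/(4\alpha\beta)$, where $\alpha$ and $\beta$ are the extreme integrated autocorrelation times of the chain. We also identify its limit as $\tau\to\infty$, which need not be one. For an independence sampler on a continuous space, the factor is $M^2/(2M-1)$ for all $\tau$, where $M$ is the supremum of the ratio of target to proposal.
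\end{abstract}

\section{Introduction}

Let $Y_1,\ldots,Y_n$ be IID observations from a density of the form
\[
f_\theta(x)=\frac{h_\theta(x)}{\mathcal{Z}(\theta)},\qquad\theta\in\Theta,
\]
where $h_\theta$ can be evaluated but $\mathcal{Z}(\theta)$ cannot. One way to estimate $\theta$ is to simulate artificial data-points $X_1,\ldots,X_m$ from a reference density $f_\psi=h_\psi/\mathcal{Z}(\psi)$, and to treat the normalising constant as one more parameter. Write $\xi=(\theta,\nu)$ and $w_\xi=\exp(\nu)h_\theta/h_\psi$. The MC-MLE estimator of \citet{geyer} maximises
\[
\frac1n\sum_{i=1}^n\log w_\xi(Y_i)-\frac1m\sum_{j=1}^m w_\xi(X_j),
\]
while the NCE estimator of \citet{gutmann} maximises
\[
\sum_{i=1}^n\log\frac{nw_\xi(Y_i)}{nw_\xi(Y_i)+m}+\sum_{j=1}^m\log\frac{m}{nw_\xi(X_j)+m}.
\]

\citet{rdc} showed that both estimators are asymptotically normal as $m/n\to\tau\in(0,\infty)$, when $(X_j)$ is a reversible, geometrically ergodic Markov chain. Denote the asymptotic variances by $\VI$ (for importance sampling) and $\VN$. Their Theorem 5 states that
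\begin{equation}\label{eq:conj}
\VN\preccurlyeq\VI
\end{equation}
in the Loewner order, provided that the $X_j$'s are IID. In their conclusion, they conjecture that \eqref{eq:conj} remains valid for MCMC samples. The question matters because MCMC is often the only way to sample from a good reference distribution.

The IID case is well understood. \citet{uehara} proved that NCE is optimal in a class of estimators which contains MC-MLE and the Bregman family of \citet{pihlaja}. For normalising constants, the corresponding result goes back to \citet{bennett} and \citet{mengwong}; see \citet{martino} for a review, and \citet{micaletto} for finite-sample bounds. For Markov chains, central limit theorems are also available for MC-MLE \citep{miasojedow} and for reverse logistic regression \citep{dosstan,roy}, and it is known that weights designed for IID samples need no longer be optimal. We are not aware of an earlier proof or disproof of the conjecture.

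This paper determines what becomes of \eqref{eq:conj} for an arbitrary sampler with a spectral gap. Let $\VM$ be the asymptotic variance of the exact MLE. For a given sampler, we compute the smallest constant $C_\tau$ such that, in every model,
\begin{equation}\label{eq:C}
\VN-\VM\preccurlyeq C_\tau\,(\VI-\VM).
\end{equation}
The conjecture amounts to $C_\tau=1$. We show that it fails for all reversible samplers but the trivial ones, and that it fails already in one-parameter exponential families. On the other hand, the loss is bounded independently of the model. For instance, a positive reversible kernel with spectral gap $1-\rho$ always satisfies
\[
\VN\preccurlyeq\frac{1}{1-\rho^2}\,\VI,
\]
and this constant cannot be improved. Our upper bounds are in the spirit of \citet{watson}, who compared ordinary and generalised least squares under serial correlation by means of the inequality now associated with \citet{kantorovich}. A large part of the work is to show that they are attained for \emph{each} sampler. This is not automatic, since both estimators change with the model.

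Section \ref{sec:setup} fixes the set-up. Section \ref{sec:fixed} gives a formula for $C_\tau$ and characterises the samplers for which \eqref{eq:conj} holds. Section \ref{sec:tau} computes the limits of $C_\tau$ as $\tau\to0$ and $\tau\to\infty$, with applications to Metropolis-Hastings algorithms. Section \ref{sec:example} works out a counter-example on three points, and Section \ref{sec:conclusion} concludes. The proofs are in the appendix.

\section{Set-up and notations}\label{sec:setup}

The sample space $\setX$ is a Borel subset of a Euclidean space, and $\Theta$ is open in $\R^d$. Let $\pi$ be the distribution with density $f_\psi$. To avoid trivial cases, we assume that $\pi$ is not carried by two points. We write $\pi(\varphi)$ for $\int\varphi\,\dd\pi$, and $\ip{\cdot}{\cdot}$, $\|\cdot\|$, $\|\cdot\|_1$ for the inner product of $L^2(\pi)$, its norm, and the norm of $L^1(\pi)$. The subspace of centred functions is $L^2_0$, and $\U$ is its unit sphere. Our assumption on the sampler is the following.
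\begin{description}
\item[(X)] The sequence $(X_j)_{j\ge1}$ is a Harris ergodic Markov chain, independent of the data, with invariant distribution $\pi$. Its kernel $P$ has norm $\rho<1$ as an operator on $L^2_0$.
\end{description}
Reversible, geometrically ergodic chains satisfy (X), see \citet{roberts}, but we do not require reversibility. On $L^2_0$, define the self-adjoint operator
\[
K=I+\sum_{j\ge1}(P^j+P^{*j})=(I-P^*)^{-1}(I-P^*P)(I-P)^{-1}.
\]
The asymptotic variance of the ergodic average of $\varphi\in L^2(\pi)$ is $\sigma^2(\varphi)=\ip{\bar\varphi}{K\bar\varphi}$, where $\bar\varphi=\varphi-\pi(\varphi)$. The extreme integrated autocorrelation times of the chain,
\[
\alpha=\inf_{e\in\U}\sigma^2(e),\qquad\beta=\sup_{e\in\U}\sigma^2(e),
\]
are the end-points of the spectrum of $K$. The second expression of $K$ shows that $0<\alpha\le\beta<\infty$. If $P$ is reversible, and $\lambda_-\le\lambda_+$ are the end-points of its spectrum on $L^2_0$, then $\alpha=\iota(\lambda_-)$ and $\beta=\iota(\lambda_+)$, where $\iota(\lambda)=(1+\lambda)/(1-\lambda)$.

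Let $\ts$ be the true parameter, and set
\[
w=\frac{f_{\ts}}{f_\psi},\qquad s=\begin{pmatrix}\nabla_\theta\log h_\theta|_{\theta=\ts}\\1\end{pmatrix}.
\]
Integrals which involve $1/w$ are taken over $\{w>0\}$. We call a model (together with $\ts$) \emph{admissible} if it is dominated by $\pi$ and meets the two conditions below. They are conditions (H4) and (I3) of \citet{rdc}.
\begin{description}
\item[(H)] For almost all $x$, $\theta\mapsto h_\theta(x)$ is of class $C^2$ near $\ts$. The Fisher information at $\ts$ is invertible. With suprema taken over some ball around $\ts$, the function $(1+\sup|\nabla_\theta\log h_\theta|^2+\sup|\nabla^2_\theta\log h_\theta|)\sup h_\theta$ is integrable with respect to the dominating measure.
\item[(I)] $\pi(w^2|s|^2)<\infty$.
\end{description}

Both estimators solve an equation of the form $n^{-1}\sum_iu_\xi(Y_i)=m^{-1}\sum_j(w_\xi u_\xi)(X_j)$. Let $u:\setX\to\R^{d+1}$ be the value of $u_\xi$ at the true parameter. We call $u$ an \emph{estimating function} if $\pi((w+w^2)|u|^2)<\infty$ and $\mathbf{J}_u=\pi(wus^T)$ is invertible. The associated sandwich variance is
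\[
\VU=\mathbf{J}_u^{-1}\left\{\mathbb{V}_{\ts}(u)+\tau^{-1}\boldsymbol{\Gamma}(wu)\right\}\mathbf{J}_u^{-T},
\]
where $\boldsymbol{\Gamma}(wu)$ is the asymptotic covariance matrix of the ergodic average of $wu$. The choices $u=s$ and $u=\tau s/(\tau+w)$ give the matrices $\VI$ and $\VN$ of Theorem 4 in \citet{rdc}. Removing the term $\boldsymbol{\Gamma}$ from $\VI$ gives $\VM$. All our results are statements about these matrices.

For $a\in\R^{d+1}$, let $F^u_a=w\,a^T\mathbf{J}_u^{-1}u$. Then
\begin{equation}\label{eq:var}
\pi(F^u_as)=a,\qquad a^T\VU a=\pi\big((F^u_a)^2/w\big)-a_{d+1}^2+\tau^{-1}\sigma^2(F^u_a).
\end{equation}
We write $F^{\mathrm{IS}}_a$ and $F^{\mathrm{NCE}}_a$ in the two cases of interest.

Given $P$ and $\tau$, let $C_\tau$ be the smallest constant such that \eqref{eq:C} holds in all admissible models. To make sure that our lower bounds are not due to irregular models, to the nuisance parameter $\nu$, or to the subtraction of $\VM$, we use a second constant. Call a model \emph{simple} if it is a minimal exponential family $h_\theta=h_\psi\exp(\theta^TS)$, $\theta\in\R^d$, with $S$ bounded and $d\le3$. Such a model is admissible at every $\ts$, and it contains $\pi$. Define
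\[
c_\tau=\sup\left\{\VN_{11}/\VI_{11}:\text{ simple models},\ \ts\in\R^d\right\}.
\]
The ratio equals one at $\ts=0$, and \eqref{eq:C} implies $\VN\preccurlyeq C_\tau\VI$. Hence
\[
1\le c_\tau\le C_\tau.
\]

\section{Comparison for a fixed ratio $\tau$}\label{sec:fixed}

\subsection{The optimal constant}

For $k,l>0$ with $kl\ge1$, and $t\in[0,1]$, define
\[
\Lambda(k,l,t)=1+\frac t2\left\{b+\sqrt{b^2+4(kl-1)}\right\},\qquad b=(1-t+tk)\,l-2.
\]
This function is at least one, and it goes from $\Lambda(k,l,0)=1$ to $\Lambda(k,l,1)=kl$.

\begin{thm}\label{thm:formula}
Under assumption (X), for every $\tau>0$,
\begin{equation}\label{eq:formula}
C_\tau=\sup\left\{\Lambda\big(\ip{e}{Ke},\ip{e}{K^{-1}e},t\big):\ e\in\U,\ 0<t\le\frac1{1+\tau\|e\|_1^2}\right\}.
\end{equation}
The constant is unchanged if \eqref{eq:C} is only required of exponential families with a bounded statistic and $d\le2$. If $\pi$ is non-atomic, it is also unchanged if \eqref{eq:C} is only required of the blocks corresponding to $\theta$.
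\end{thm}

The right hand side of \eqref{eq:formula} depends on the sampler and on $\tau$ only, and it is non-increasing in $\tau$. For IID samples, $K=I$ and $\Lambda(1,1,t)=1$, so that we recover Theorem 5 of \citet{rdc}.

\subsection{When does NCE dominate MC-MLE?}

\begin{thm}\label{thm:class}
Assume (X), and fix $\tau>0$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\VN\preccurlyeq\VI$ in every admissible model.
\item[(ii)] $\VN_{11}\le\VI_{11}$ in every simple model with $d=1$, for every $\ts$.
\item[(iii)] $\alpha=\beta\ge1/2$.
\end{enumerate}
For a reversible kernel, (iii) means that $P(x,\cdot)=\lambda\delta_x+(1-\lambda)\pi$ for almost all $x$, with a constant $\lambda\ge-1/3$.
\end{thm}

Thus the conjecture is false, for every $\tau$, as soon as two functions have different integrated autocorrelation times.

\begin{rem}\label{rem:local}
The failure occurs arbitrarily close to the ideal situation $f_{\ts}=f_\psi$. For a simple model with $d=1$ and $S\in\U$, the proof shows that, as $\ts\to0$,
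\begin{equation}\label{eq:local}
\VN_{11}-\VI_{11}=-\frac{2\ts}{\tau(1+\tau)}\ip{T}{KS}+O\big((\ts)^2\big),\qquad T=S^2-1-\pi(S^3)S.
\end{equation}
Unless $\ip{T}{KS}=0$, NCE wins on one side of the reference parameter and loses on the other. Using an effective sample size in place of $m$, that is, taking $u=\tau's/(\tau'+w)$ for some fixed $\tau'>0$, only changes $1+\tau$ into $1+\tau'$ in \eqref{eq:local}.
\end{rem}

Theorem \ref{thm:class} fixes the sampler and finds a bad model. One may also fix the model and find a bad sampler. This works against any competitor of MC-MLE.

\begin{prop}\label{prop:model}
Suppose that $\pi$ is non-atomic. Fix $\tau$, an admissible model, an estimating function $u$, and a vector $a$ with $a_{d+1}=0$ and $F^u_a\ne F^{\mathrm{IS}}_a$. There are reversible, uniformly ergodic kernels $(P_\lambda)_{0\le\lambda<1}$, with invariant distribution $\pi$, such that $a^T\VI a$ does not depend on $\lambda$, while $a^T\VU a\to\infty$ as $\lambda\to1$.
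\end{prop}

In particular, the conjecture cannot be rescued by replacing the logistic loss with another loss chosen independently of the sampler.

\section{Comparison in terms of autocorrelation times}\label{sec:tau}

In this section we evaluate \eqref{eq:formula} at both ends of the range of $\tau$. For $0<x\le y$, let
\[
\kappa(x,y)=\frac{(x+y)^2}{4xy}.
\]
This is the Kantorovich constant; it is an increasing function of $y/x$.

\subsection{A bound which holds for all $\tau$}

\begin{thm}\label{thm:sup}
Assume (X). If $\alpha+\beta\ge1$, then
\[
\sup_{\tau>0}C_\tau=\lim_{\tau\to0}C_\tau=\lim_{\tau\to0}c_\tau=\kappa(\alpha,\beta).
\]
If $\alpha+\beta<1$, then $\sup_{\tau>0}C_\tau=\kappa(\alpha,1-\alpha)$. This second case can only occur when $\pi$ is carried by a finite set and, for a reversible kernel, by at most five points.
\end{thm}

For a reversible chain on six points or more, we thus have, in every admissible model and for every $\tau$,
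\begin{equation}\label{eq:rev}
\VN\preccurlyeq\frac{(1-\lambda_-\lambda_+)^2}{(1-\lambda_-^2)(1-\lambda_+^2)}\,\VI,
\end{equation}
and there is no such chain for which the constant may be lowered. When $P$ is a positive operator, as for the random scan Gibbs sampler, the constant is at most $1/(1-\rho^2)$, with equality if $\lambda_-=0$. The loss is therefore of second order for weakly correlated chains.

\begin{rem}
The proof of the lower bound on $c_\tau$ only uses that $\sigma^2$ is a finite, non-negative quadratic form on bounded functions. If the autocorrelation times of bounded functions are finite but unbounded, it gives $c_\tau\to\infty$ as $\tau\to0$. Some assumption like (X) is therefore needed for a bound such as \eqref{eq:rev}.
\end{rem}

A similar bound holds against every estimating function.

\begin{prop}\label{prop:all}
Under assumption (X), for every $\tau$, every admissible model and every estimating function $u$,
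\[
\VN\preccurlyeq\kappa\big(\min(\alpha,1),\max(\beta,1)\big)\,\VU.
\]
\end{prop}

For IID samples the constant is one, which is the optimality property found by \citet{uehara}. By Theorem \ref{thm:sup}, the constant is optimal whenever $\alpha\le1\le\beta$.

\subsection{Large values of $\tau$}

In a fixed model, $\VN$ and $\VI$ both tend to $\VM$ as $\tau\to\infty$. One may thus hope that $C_\tau\to1$. Whether this is so depends on how the chain treats functions which live on small sets. If $\pi$ is not carried by a finite set, define
\[
\ai=\lim_{\varepsilon\downarrow0}\ \inf_{e\in\U,\,\|e\|_1\le\varepsilon}\sigma^2(e),\qquad
\bi=\lim_{\varepsilon\downarrow0}\ \sup_{e\in\U,\,\|e\|_1\le\varepsilon}\sigma^2(e).
\]
These quantities are akin to the tail norm of \citet{gongwu}. They satisfy $\alpha\le\ai\le\bi\le\beta$.

\begin{thm}\label{thm:inf}
Assume (X). If $\pi$ is carried by a finite set, then $C_\tau\to1$ as $\tau\to\infty$. Otherwise,
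\[
\inf_{\tau>0}C_\tau=\lim_{\tau\to\infty}C_\tau=\kappa(\ai,\bi).
\]
If $\pi$ is non-atomic, then moreover $c_\tau\ge\kappa(\ai,\bi)$ for every $\tau$, so that $c_\tau$ has the same limit.
\end{thm}

For Metropolis-Hastings algorithms, the limit is related to the rejection probability.

\begin{prop}\label{prop:mh}
Assume (X). Suppose that $\pi$ is non-atomic and that $P(x,\dd y)=r(x)\delta_x(\dd y)+p(x,y)\pi(\dd y)$, with $r,p\ge0$. Let $r_-$ and $r_+$ be the essential infimum and supremum of $r$. Then $\ai\le\iota(r_-)$ and $\bi\ge\iota(r_+)$. Consequently, for every $\tau$,
\[
C_\tau\ge c_\tau\ge\frac{(1-r_-r_+)^2}{(1-r_-^2)(1-r_+^2)}.
\]
If the integral operator with kernel $p$ is compact on $L^2(\pi)$, then both constants converge to this lower bound as $\tau\to\infty$.
\end{prop}

So a state-dependent rejection probability causes a worst-case loss that no simulation budget removes. For the independence sampler, whose spectrum was studied by \citet{liu} and \citet{gasemyr}, the two ends of the range meet.

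\begin{prop}\label{prop:imh}
Suppose that $\pi$ is non-atomic. Let $P$ be the independence sampler whose proposal has density $q$ with respect to $\pi$, where $M=\operatorname{ess\,sup}(1/q)<\infty$. Then, for every $\tau>0$,
\[
C_\tau=c_\tau=\frac{M^2}{2M-1}.
\]
\end{prop}

\section{Numerical example}\label{sec:example}

We give a counter-example which can be checked by hand. Take $\setX=\{0,1,2\}$, $h_\theta(x)=\exp(\theta x)$, $\psi=-\log2$ and $\ts=-\log4$. Then $\pi=(4,2,1)/7$ and $w=(4,2,1)/3$. The artificial data-points come from the random walk Metropolis algorithm with steps $\pm1$:
\[
P=\frac14\begin{pmatrix}3&1&0\\2&1&1\\0&2&2\end{pmatrix}.
\]
The functions which satisfy the constraint in \eqref{eq:var} for $a=(1,0)^T$ are
\[
F_z=7\left(-\frac z4,\ \frac{2z-1}2,\ 1-z\right),\qquad z\in\R.
\]
A solution of $(I-P)U=F_z$ has increments $7z$ and $14(1-z)$. Since $\sigma^2(F_z)=2\ip{F_z}{U}-\|F_z\|^2$, we find
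\[
\pi(F_z^2/w)=\frac{147}{44}+\frac{693}{16}\Big(z-\frac8{11}\Big)^2,\qquad
\sigma^2(F_z)=\frac{161}{22}+\frac{77}{4}\Big(z-\frac8{11}\Big)^2.
\]
MC-MLE corresponds to $z=8/11$, and NCE to $z=(72\tau+32)/(99\tau+52)$. Hence
\[
\VI_{11}=\frac{147}{44}+\frac{161}{22\,\tau},\qquad
\VN_{11}-\VI_{11}=\frac{1792\,(9\tau+4)}{11\,\tau\,(99\tau+52)^2}>0.
\]
MC-MLE is strictly better than NCE for every $\tau$. In fact, it is optimal among all estimating functions here. The loss is small in this particular model (about $0.9\%$ at $\tau=1$). For the same sampler, $\lambda_\pm=(1\pm\sqrt2)/4$, and the optimal constant in \eqref{eq:rev} is $289/161\approx1.80$.

\section{Conclusion}\label{sec:conclusion}

Three points summarise our results. (a) The domination of MC-MLE by NCE is essentially confined to IID samples. (b) With MCMC samples, NCE loses at most a factor which we have computed exactly, and which does not depend on the model. This factor is close to one if the chain mixes well, or if both estimators are computed from a suitably thinned chain. (c) A large value of $\tau$ removes the worst-case loss for some samplers, but not for those with a non-constant rejection probability on a continuous space.

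Two questions are left aside. First, Theorem \ref{thm:formula} is exact for the Monte Carlo part of the variance. For the ratio of total variances, we have determined the limits as $\tau\to0$ (if $\alpha+\beta\ge1$) and as $\tau\to\infty$ (if $\pi$ is non-atomic or finitely supported), but in general we only have bounds in between. Second, Proposition \ref{prop:model} does not apply to estimating functions which are adapted to the kernel.

\appendix
\section{Proofs}

\subsection{Technical lemmas}

Assumption (X) is in force in this subsection. The first lemma describes the two estimators.

\begin{lem}\label{lem:id}
In an admissible model, let $E$ be the span of the components of $s$. Fix $a\in\R^{d+1}$, and set $F=F^{\mathrm{IS}}_a$, $G=F^{\mathrm{NCE}}_a$, $D=F-G$.
\begin{enumerate}
\item[(a)] $F$ is the only element of $wE$, and $G$ the only element of $\frac{w}{\tau+w}E$, whose integral against $s$ equals $a$.
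\item[(b)] $D$ is centred, $\ip DG=\tau\pi(D^2/w)$, and
\[
\tau a^T(\VI-\VM)a=\sigma^2(F),\qquad\tau a^T(\VN-\VM)a=\sigma^2(G)+\ip DG.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The Fisher information is invertible, so the components of $s$ are linearly independent on $\{w>0\}$. The matrices $\pi(wss^T)$ and $\pi(wss^T/(\tau+w))$ are therefore invertible, which gives (a).

By (H) and (I), the functions $F$, $G$, $F/\sqrt w$ and $G/\sqrt w$ are square integrable. We have $\pi(Ds)=0$, and in particular $\pi(D)=0$. On $\{w>0\}$, both $F/w$ and $(\tau+w)G/w$ agree with elements of $E$. Hence
\[
\pi(DF/w)=0,\qquad\tau\pi(DG/w)+\ip DG=0.
\]
These equations give $\ip DG=\tau\pi(D^2/w)$ and $\pi(G^2/w)=\pi(F^2/w)+\pi(D^2/w)$. Conclude with \eqref{eq:var} and $a^T\VM a=\pi(F^2/w)-a_{d+1}^2$.
\end{proof}

The second lemma explains where $\Lambda$ comes from.

\begin{lem}\label{lem:eig}
For $e\in\U$, $t\in[0,1]$ and $F\in L^2(\pi)$, let
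\[
N_{e,t}(F)=\sigma^2\big(F-t\ip eFe\big)+t(1-t)\ip eF^2.
\]
Then $N_{e,t}$ is invariant under the addition of constants, and
\[
\sup_{F\in L^2_0\setminus\{0\}}\frac{N_{e,t}(F)}{\sigma^2(F)}=\Lambda(k,l,t),\qquad k=\ip e{Ke},\quad l=\ip e{K^{-1}e}.
\]
\end{lem}

\begin{proof}
The invariance is clear. Let $F\in L_0^2$. Set $y=K^{1/2}F$, $v=K^{-1/2}e$, $c=1-t+tk$ and $v'=cv-2K^{1/2}e$. Expanding the square gives
\[
N_{e,t}(F)=\|y\|^2+t\ip vy\ip{v'}y,\qquad\sigma^2(F)=\|y\|^2.
\]
In dimension at least two, the maximum of $\ip vy\ip{v'}y$ over unit vectors $y$ is $(\ip v{v'}+\|v\|\|v'\|)/2$. Here $\ip v{v'}=cl-2=b$, and $\|v\|^2\|v'\|^2=l(c^2l-4c+4k)=b^2+4(kl-1)$.
\end{proof}

The third lemma contains the inequality of Kantorovich and the variant that we need.

\begin{lem}\label{lem:kant}
Let $\mu$ be a probability measure on $[\alpha',\beta']\subset(0,\infty)$. Set $k=\int x\,\mu(\dd x)$ and $l=\int x^{-1}\mu(\dd x)$. Then $kl\le\kappa(\alpha',\beta')$. If $\alpha'+\beta'\ge1$, then $\Lambda(k,l,t)\le\kappa(\alpha',\beta')$ for all $t\in[0,1]$.
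\end{lem}

\begin{proof}
We may assume $\alpha'<\beta'$; otherwise, increase $\beta'$ and pass to the limit. Write $\kappa=\kappa(\alpha',\beta')>1$, $\Sigma=\alpha'+\beta'$ and $y=k/\Sigma$. Integrating $x+\alpha'\beta'/x\le\Sigma$ gives $l\le4\kappa(1-y)/\Sigma$. Thus $kl\le4\kappa y(1-y)\le\kappa$.

Next, $\Lambda-1$ is the larger root of
\[
\chi(x)=x^2-tbx-t^2(kl-1)=(x+t)^2-tl\{(1-t)x+tk(1+x)\},
\]
and the other root is non-positive. It suffices to check that $\chi(x_0)\ge0$ for $x_0=\kappa-1>0$. By the inequality $4AB\le(A+B)^2$, and since $\Sigma\ge1$,
\begin{align*}
tl\{(1-t)x_0+tk\kappa\}&\le4\,t\kappa(1-y)\left\{(1-t)x_0/\Sigma+t\kappa y\right\}\\
&\le\{t\kappa+(1-t)x_0/\Sigma\}^2\le(x_0+t)^2.\qedhere
\end{align*}
\end{proof}

For $e\in\U$, let $\mu_e$ be the spectral measure of $K$ at $e$. It is carried by $[\alpha,\beta]$, and the numbers $k,l$ of Lemma \ref{lem:kant} are then those of Lemma \ref{lem:eig}. We say that a sequence $(e_n)$ in $\U$ \emph{concentrates} if $\|e_n\|_1\to0$.

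\begin{lem}\label{lem:conc}
Suppose that $\pi$ is not carried by a finite set. Then $\bi\ge1$. If $(e_n)$ concentrates and $\mu_{e_n}\to\mu$ weakly, then $\mu$ is carried by $[\ai,\bi]$.
\end{lem}

\begin{proof}
Take sets $B_n$ with $0<\pi(B_n)\to0$, and let $e_n$ be the centred and normalised indicator of $B_n$. This sequence concentrates, and
\[
\ip{e_n}{P^je_n}\ge-\min\left\{\rho^j,\frac{\pi(B_n)}{1-\pi(B_n)}\right\}.
\]
Summing over $j$ gives $\liminf\sigma^2(e_n)\ge1$, hence $\bi\ge1$.

For the second claim, let $\mathcal N$ be the space of bounded sequences in $L^2_0$ which tend to zero in $L^1(\pi)$. As $P$ and $P^*$ are contractions of $L^1(\pi)$, we have, for every $N$,
\[
\|K\varphi\|_1\le(2N+1)\|\varphi\|_1+2\|\varphi\|\sum_{j>N}\rho^j.
\]
So $\mathcal N$ is stable under $K$. By uniform polynomial approximation, it is stable under $\phi(K)$ for every continuous $\phi$. Suppose that $\mu((\bi,\beta])>0$, and take $\phi(x)=(x-\bi)_+$. Then $\|\phi(K)e_n\|^2\to\int\phi^2\dd\mu>0$. The sequence $e_n'=\phi(K)e_n/\|\phi(K)e_n\|$ therefore concentrates, and
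\[
\sigma^2(e'_n)\to\frac{\int x\phi(x)^2\mu(\dd x)}{\int\phi(x)^2\mu(\dd x)}>\bi.
\]
This contradicts the definition of $\bi$. The same argument applies to $\phi(x)=(\ai-x)_+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}

Denote the right hand side of \eqref{eq:formula} by $C^*$.

\subsubsection{Upper bound}

Fix an admissible model and a vector $a$, and use the notations of Lemma \ref{lem:id}. We must show that $\sigma^2(G)+\ip DG\le C^*\sigma^2(F)$. This is clear if $D=0$. Otherwise, let
\[
e=D/\|D\|\in\U,\qquad z=\tau\pi(e^2/w),\qquad t=1/(1+z).
\]
Since $e$ vanishes on $\{w=0\}$ and $\pi(w)=1$, the Cauchy-Schwarz inequality gives $z\ge\tau\|e\|_1^2$. So the pair $(e,t)$ is allowed in \eqref{eq:formula}. By Lemma \ref{lem:id}, $\ip DG=z\|D\|^2$, hence $\ip eF=(1+z)\|D\|$. It follows that
\[
D=t\ip eFe,\qquad\ip DG=t(1-t)\ip eF^2.
\]
Thus $\sigma^2(G)+\ip DG=N_{e,t}(F)$, and Lemma \ref{lem:eig} concludes.

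\subsubsection{Lower bound}

Let $\mathcal W$ be the convex set of probability densities with respect to $\pi$ which are bounded away from zero and infinity. Suppose that we are given $w\in\mathcal W$, a bounded $e\in\U$, and a bounded non-constant $F$, such that
\begin{equation}\label{eq:orth}
\pi(eF/w)=0.
\end{equation}
We first build a model from these three functions. Set $z=\tau\pi(e^2/w)$, $t=1/(1+z)$, $D=t\ip eFe$ and $G=F-D$. Then
\[
\pi\big(e(\tau+w)G/w\big)=\tau\pi(eF/w)+\ip eF-t(1+z)\ip eF=0.
\]
So the space $E$ spanned by $1$, $F/w$ and $(\tau+w)G/w$ is orthogonal to $e$. If $E$ contains only constants, add to it a bounded non-constant function orthogonal to $e$; there is one because $\pi$ is not carried by two points. Let $(S_1,\ldots,S_d,1)$ be a basis of $E$, so that $1\le d\le2$. The model $h_\theta=wh_\psi\exp(\theta^TS)$, with $\ts=0$, is admissible, and its density ratio is $w$. Let $a=\pi(Fs)$. As $D$ is orthogonal to $E$, we also have $a=\pi(Gs)$. By Lemma \ref{lem:id}(a), $F=F^{\mathrm{IS}}_a$ and $G=F^{\mathrm{NCE}}_a$. By Lemma \ref{lem:id}(b),
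\begin{equation}\label{eq:real}
\frac{a^T(\VN-\VM)a}{a^T(\VI-\VM)a}=\frac{N_{e,t}(F)}{\sigma^2(F)}.
\end{equation}

Now fix a bounded $e\in\U$, a bounded $F_0\in L^2_0\setminus\{0\}$, and $0<t_0<1/(1+\tau\|e\|_1^2)$. By Lemma \ref{lem:eig} and continuity, $C^*$ is the supremum of $N_{e,t_0}(F_0)/\sigma^2(F_0)$ over such triples. It remains to approach this ratio by \eqref{eq:real}.

The map $w\mapsto\pi(e^2/w)$ is continuous along segments of $\mathcal W$. Its infimum is $\|e\|_1^2$, as one sees by taking $w\propto|e|+\eta$ with $\eta\to0$. It is unbounded, as one sees by making $w$ small on $\{e>0\}$. So there is $w\in\mathcal W$ with $1+\tau\pi(e^2/w)=1/t_0$. If $\pi(e/w)=0$, multiply $w$ by $1+\eta$ on $\{e>0\}$ and renormalise. This makes $\pi(e/w)$ negative, and leaves $t$ as close to $t_0$ as we wish. Since now $\pi(e/w)\neq0$, there is a constant $c$ such that $F=F_0+c$ satisfies \eqref{eq:orth}. The ratio \eqref{eq:real} then equals $N_{e,t}(F_0)/\sigma^2(F_0)$. This proves that $C_\tau\ge C^*$, using only exponential families with $d\le2$.

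Finally, suppose that $\pi$ is non-atomic. As $a_{d+1}=\pi(F)$, the last claim of the theorem requires $F$ to be centred, so we achieve \eqref{eq:orth} in another way. Start again from $w\in\mathcal W$ with $1+\tau\pi(e^2/w)=1/t_0$. Fix $\eta>0$ with $\pi(e>\eta)>0$, and take $B\subset\{e>\eta\}$ with $\pi(B)=\varepsilon$. Let $w_\varepsilon$ be obtained by multiplying $w$ by $\varepsilon^{3/4}$ on $B$ and renormalising. As $\varepsilon\to0$, we have $\pi(e^2/w_\varepsilon)\to\pi(e^2/w)$ and $\pi(eF_0/w_\varepsilon)=O(1)$, while $\pi(e(\one_B-\varepsilon)/w_\varepsilon)$ is bounded below by a positive multiple of $\varepsilon^{1/4}$. Hence \eqref{eq:orth} holds for $w_\varepsilon$ and $F=F_0+c(\one_B-\varepsilon)$, with $c=O(\varepsilon^{-1/4})$. This $F$ is centred, and $\|F-F_0\|=O(\varepsilon^{1/4})$. So \eqref{eq:real} again converges to the required ratio.

\subsection{Proof of Theorem \ref{thm:class}}

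Statement (iii) implies (i) by Theorem \ref{thm:formula} and Lemma \ref{lem:kant}, and (i) obviously implies (ii). The reformulation for reversible kernels follows from $\alpha=\iota(\lambda_-)$, $\beta=\iota(\lambda_+)$ and $\iota(-1/3)=1/2$. We now assume (ii), and prove (iii).

\subsubsection{Expansion around the reference distribution}

Let $S\in\U$ be bounded, $h_\theta=h_\psi\exp(\theta S)$, and $a=(1,0)^T$. By Lemma \ref{lem:id}(a), $F$ and $G$ are given by
\begin{equation}\label{eq:oned}
\frac{\omega\,(S-c)}{\pi(\omega(S-c)^2)},\qquad c=\frac{\pi(\omega S)}{\pi(\omega)},
\end{equation}
with $\omega=w$ and $\omega=w/(\tau+w)$ respectively. If $\omega$ is proportional to $1+zS+O(z^2)$, then \eqref{eq:oned} equals $S+zT+O(z^2)$, where $T=S^2-1-\pi(S^3)S$ and the remainders are uniform on $\setX$. We have $z=\ts$ for MC-MLE, and $z=\ts\tau/(1+\tau)$ for NCE. Hence
\begin{equation}\label{eq:D}
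D=\frac{\ts}{1+\tau}\,T+O\big((\ts)^2\big).
\end{equation}
By Lemma \ref{lem:id}(b), $\VN_{11}-\VI_{11}=\pi(D^2/w)+\{\sigma^2(G)-\sigma^2(F)\}/\tau$, which yields \eqref{eq:local}. Since $\ts$ may have either sign, (ii) forces $\ip T{KS}=0$. By homogeneity, every bounded centred $S$ satisfies
\begin{equation}\label{eq:poly}
\pi(S^2)\,\pi(S^2\,KS)=\pi(S^3)\,\pi(S\,KS).
\end{equation}

\subsubsection{The operator $K$ is scalar}

Consider a partition of $\setX$ into three sets of positive probability. Let $(e_1,e_2)$ be an orthonormal basis of the centred functions which are constant on each set. Identity \eqref{eq:poly} is polynomial in the coordinates of $S$ in this basis. It therefore holds for the complex function $S=e_1+\mathrm{i}e_2$, for which $\pi(S)=\pi(S^2)=0$.

We claim that $\pi(S^3)\ne0$. Let $z_j$ be the distinct non-zero values of $S$, and $p_j>0$ their probabilities. There is at least one such value, and there are at most three. By invertibility of Vandermonde matrices, $\sum_jp_jz_j^q$ cannot vanish for all of $q=1,2,3$, which proves the claim. So \eqref{eq:poly} gives
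\[
0=\pi(S\,KS)=\sigma^2(e_1)-\sigma^2(e_2)+2\mathrm{i}\ip{e_1}{Ke_2}.
\]
In other words, $\sigma^2$ is proportional to the variance $\mathbb{V}_\pi$ on the functions which are constant on each set of the partition.

For $0<\pi(B)<1$, let $R(B)=\sigma^2(\one_B)/\mathbb{V}_\pi(\one_B)$. Two such sets which are disjoint or nested are unions of cells of a three-set partition, up to null sets, so they have the same value of $R$. Two such sets whose intersection has positive probability both contain this intersection. Hence $R$ is a constant. The quadratic form $\sigma^2-R\,\mathbb{V}_\pi$ vanishes on all indicators. By polarisation, the associated bilinear form vanishes on pairs of disjoint indicators, so the form vanishes on functions with finitely many values. By density, $K=RI$, that is, $\alpha=\beta$.

\subsubsection{The scalar is at least $1/2$}

Let $S\in\U$ take exactly three values, each with positive probability. Among functions of $S$, the orthogonal complement of $\{1,S\}$ is the line spanned by $T$. Moreover $T$ vanishes at none of the three values, since a non-zero function orthogonal to $1$ and $S$ cannot be supported by two of them. We thus have $D=g(\ts)T$. By \eqref{eq:oned}, $g$ is real analytic on $\R$, and by \eqref{eq:D} it is not identically zero. Hence $D\ne0$ for arbitrarily large $\ts$.

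Since $K=\alpha I$ and $\|F\|^2=\|G\|^2+2\ip DG+\|D\|^2$, Lemma \ref{lem:id}(b) gives
\[
\tau(\VN_{11}-\VI_{11})=(1-2\alpha)\ip DG-\alpha\|D\|^2=g(\ts)^2\left\{(1-2\alpha)\,\tau\pi(T^2/w)-\alpha\|T\|^2\right\}.
\]
As $\ts\to\infty$, $\pi(T^2/w)\to\infty$. So (ii) is impossible if $\alpha<1/2$.

\subsection{Proof of Theorem \ref{thm:sup}}

Theorem \ref{thm:formula} and Lemma \ref{lem:kant} give $C_\tau\le\kappa(\alpha,\max(\beta,1-\alpha))$ for all $\tau$. We prove the matching lower bounds.

\subsubsection{The case $\alpha+\beta\ge1$}

It suffices to show that $\liminf_{\tau\to0}c_\tau\ge\kappa(\alpha,\beta)$, and we may assume $\alpha<\beta$. Bounded functions are dense in $L^2_0$. So there is a plane of bounded centred functions on which the form $\sigma^2$ has eigenvalues $\alpha'<\beta'$ as close as we wish to $\alpha$ and $\beta$. Let $e_1,e_2$ be corresponding orthonormal eigenvectors. Since $\|e_1\|=\|e_2\|$, the set $\{e_2\ne0,\ |e_1|\le|e_2|\}$ has positive probability. After changing the sign of $e_1$ if needed, so has the set
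\[
A=\{e_2\ne0,\ 0\le e_1/e_2\le1\}.
\]
Fix $\gamma\in(0,1)$, and then $p\in(1,1/\gamma)$ such that $\pi(e_1=pe_2\ne0)=0$. This last condition excludes at most countably many values of $p$. Define
\[
G=pe_1+e_2,\qquad D=\gamma(e_1-pe_2),\qquad F=G+D=(p+\gamma)e_1+(1-\gamma p)e_2.
\]
Then $\ip DG=0$ and $\pi(DF)=\|D\|^2>0$. On the other hand, $DF<0$ on $A$. By the choice of $p$, $F=0$ almost everywhere on $\{D=0\}$.

We claim that, for one of the two sets $\{D>0\}$ and $\{D<0\}$, the subsets $B$ where $DF<0$ and $B'$ where $DF\ge0$ both have positive probability. Suppose not. As $DF$ takes both signs, we would have $DF<0$ almost everywhere on one of the two sets, and $DF\ge0$ almost everywhere on the other. Then $F$ would have a constant sign, which is impossible for a non-zero centred function.

Since $D$ has the same sign on $B$ and $B'$, there is $c>0$ such that $v=\one_B-c\one_{B'}$ is orthogonal to $D$. The continuous function $y\mapsto\pi(DF\exp(yv))$ is positive at $0$, and tends to $-\infty$ as $y\to+\infty$. Let $y$ be one of its zeros, and let $w$ be the probability density proportional to $\exp(-yv)$. By construction, $D$ is orthogonal to
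\[
E=\operatorname{span}\{1,\ G,\ F/w,\ v\}.
\]
A basis $(S_1,\ldots,S_d,1)$ of $E$ defines a simple model. As $\log w\in E$, the density ratio equals $w$ for some $\ts$. Let $a=\pi(Fs)=\pi(Gs)$. We have $a_{d+1}=0$, and $a\ne0$ because $G\in E\setminus\{0\}$. After a linear change of $S$, we may thus assume that $a=(1,0,\ldots,0)^T$. None of this depends on $\tau$.

By Lemma \ref{lem:id}(a), $F^{\mathrm{IS}}_a=F$. With $\omega=w/(\tau+w)$, which tends uniformly to one as $\tau\to0$,
\[
F^{\mathrm{NCE}}_a=\omega\,a^T\pi(\omega ss^T)^{-1}s\longrightarrow a^T\pi(ss^T)^{-1}s=G.
\]
The convergence takes place in a finite-dimensional space of bounded functions, since $w$ takes at most three values. By \eqref{eq:var},
\[
\liminf_{\tau\to0}c_\tau\ge\frac{\sigma^2(G)}{\sigma^2(F)}=\frac{p^2\alpha'+\beta'}{(p+\gamma)^2\alpha'+(1-\gamma p)^2\beta'}.
\]
Let $p\downarrow1$, and choose $\gamma=(\beta'-\alpha')/(\beta'+\alpha')$. For this value,
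\begin{equation}\label{eq:gamma}
\frac{\alpha'+\beta'}{(1+\gamma)^2\alpha'+(1-\gamma)^2\beta'}=\kappa(\alpha',\beta').
\end{equation}
It remains to let $(\alpha',\beta')\to(\alpha,\beta)$.

\subsubsection{The case $\alpha+\beta<1$}

Here $\alpha<1/2$. The value $t=(1-2\alpha)/(2-2\alpha)$ lies in $(0,1/2)$, so it is allowed in \eqref{eq:formula} for all $e$ when $\tau\le1$. Since $kl\ge1$,
\[
\Lambda(k,l,t)\ge1+tb\ge1+t\{(1-t)/k+t-2\}.
\]
As $k\to\alpha$, the right hand side tends to $1/\{4\alpha(1-\alpha)\}=\kappa(\alpha,1-\alpha)$.

Finally, $\beta<1$ in this case, so $\pi$ is carried by a finite set by Lemma \ref{lem:conc}. Suppose that $P$ is reversible and that $\pi$ charges $N\ge6$ points. All the eigenvalues of $P$ on $L^2_0$ are negative. Write $x=-\lambda_-$ and $y=-\lambda_+$. The trace of the matrix $P$ is non-negative, so $x+(N-2)y\le1$. Hence $x+y+3xy\le x+4y\le1$. This is equivalent to
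\[
\alpha+\beta=\frac{2(1-xy)}{(1+x)(1+y)}\ge1,
\]
a contradiction.

\subsection{Proof of Theorem \ref{thm:inf}}

\subsubsection{Upper bound}

Let $\tau_n\to\infty$, and take pairs $(e_n,t_n)$ which achieve the supremum \eqref{eq:formula} for $\tau_n$ up to $1/n$. Along a subsequence, $t_n\to t$ and $\mu_{e_n}\to\mu$ weakly. As $C_\tau$ is monotone, $\lim_{\tau\to\infty}C_\tau=\Lambda(k,l,t)$, where $k$ and $l$ are computed from $\mu$. If $t=0$, this limit is one. If $t>0$, then $\|e_n\|_1^2\le1/(t_n\tau_n)\to0$, which cannot happen when $\pi$ is carried by a finite set. By Lemma \ref{lem:conc}, $\mu$ is then carried by $[\ai,\bi]$, and $\ai+\bi\ge1$. Lemma \ref{lem:kant} gives $\Lambda(k,l,t)\le\kappa(\ai,\bi)$.

\subsubsection{Lower bound on $C_\tau$}

From now on, we may assume that $\pi$ is not carried by a finite set, and that $\ai<\bi$. Take concentrating sequences $(e_n)$ and $(e_n')$ with $\sigma^2(e_n)\to\ai$ and $\sigma^2(e'_n)\to\bi$. By Lemma \ref{lem:conc}, every limit point of $\mu_{e_n}$ is carried by $[\ai,\bi]$. It has mean $\ai$, so it is the Dirac mass at $\ai$. Hence $\|(K-\ai)e_n\|\to0$, and likewise $\|(K-\bi)e'_n\|\to0$. Since $K$ is self-adjoint, $\ip{e_n}{e'_n}\to0$.

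The sequence $e''_n=(e_n+e'_n)/\|e_n+e_n'\|$ therefore concentrates, and
\[
\ip{e_n''}{Ke_n''}\to\frac{\ai+\bi}2,\qquad\ip{e_n''}{K^{-1}e_n''}\to\frac{\ai^{-1}+\bi^{-1}}2.
\]
For fixed $\tau$, use $e_n''$ in \eqref{eq:formula}, with $t_n=1/(1+\tau\|e''_n\|_1^2)\to1$. As $\Lambda(k,l,1)=kl$, we get $C_\tau\ge\kappa(\ai,\bi)$.

\subsubsection{Lower bound on $c_\tau$}

Suppose that $\pi$ is non-atomic. Let $e\in\U$ be such that $\varepsilon=\|e\|_1$ is small. By Markov's inequality, there is a set $B\supset\{|e|>1\}$ with $\pi(B)=\varepsilon$. The function $\tilde e=(e-\pi(e\one_B)/\varepsilon)\one_B$ is centred, and
\[
\|e-\tilde e\|^2=\pi(e^2\one_{B^c})+\pi(e\one_B)^2/\varepsilon\le2\varepsilon.
\]
In turn, $\tilde e$ is a limit of bounded centred functions supported by $B$. So both $\ai$ and $\bi$ are approached by bounded elements of $\U$ with arbitrarily small supports.

Fix $\eta\in(0,1/2)$. We claim that there are disjoint sets $B_1,B_2$ of probability at most $\eta$, and bounded $e_1,e_2\in\U$ supported by these sets, such that $\sigma^2(e_1)$, $\sigma^2(e_2)$ and $\ip{e_1}{Ke_2}$ are within $\eta$ of $\ai$, $\bi$ and $0$. Indeed, choose $(e_1,B_1)$ first, and then $(e_2,B_2)$ with $\pi(B_2)\to0$. We have $|\ip{e_1}{Ke_2}|\le\|\one_{B_2}Ke_1\|\to0$. Restricting $e_1$ to $B_1\setminus B_2$, centring it on this set and normalising it changes $e_1$ by $o(1)$ in $L^2(\pi)$. This proves the claim.

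Let $\gamma=(\bi-\ai)/(\bi+\ai)$. Let $w$ be the probability density which equals $(1+\gamma)/(4\eta)$ on $B_1$, equals $(1-\gamma)/(4\eta)$ on $B_2$, and is constant elsewhere. Consider the simple model
\[
h_\theta=h_\psi\exp\{\theta_1(e_1+e_2)+\theta_2\log w\},\qquad\ts=(0,1).
\]
The statistic $e_1+e_2$ is orthogonal to every function of $w$. So, for $a=(1,0,0)^T$, Lemma \ref{lem:id}(a) gives
\[
F^{\mathrm{IS}}_a=\frac{(1+\gamma)e_1+(1-\gamma)e_2}2,\qquad F^{\mathrm{NCE}}_a=\frac{\omega_1e_1+\omega_2e_2}{\omega_1+\omega_2},
\]
where $\omega_i$ is the value of $w/(\tau+w)$ on $B_i$. Let $\eta\to0$ with $\tau$ fixed. Then $\omega_i\to1$, and the term $\pi((F^u_a)^2/w)$ in \eqref{eq:var} is $O(\eta)$ for both estimators. By \eqref{eq:gamma}, $\VN_{11}/\VI_{11}\to\kappa(\ai,\bi)$.

\subsection{Proofs of the propositions}

\subsubsection{Proof of Proposition \ref{prop:model}}

Write $F=F^{\mathrm{IS}}_a$ and $G=F^u_a$. These functions are centred and distinct, and they have the same non-zero integral against $s$. So $1$, $F$ and $G$ are linearly independent. Hence there is a function $v$ with $|v|\le1$ and $\pi(v)=\pi(vF)=0\ne\pi(vG)$.

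We use Lyapunov's convexity theorem in the following form \citep{lindenstrauss}: if $\pi$ is non-atomic, $\Phi$ is an integrable function with values in a Euclidean space, and $0\le\phi\le1$, then $\pi(\Phi\phi)=\pi(\Phi\one_B)$ for some set $B$. Apply it to $\Phi=(1,F,G)$ and $\phi=(1+v)/2$. The function $\chi=2\one_B-1$ then satisfies $\pi(\chi)=\ip\chi F=0\ne\ip\chi G$. The kernel
\[
P_\lambda(x,\dd y)=\{1+\lambda\chi(x)\chi(y)\}\pi(\dd y)
\]
is reversible, and it is bounded below by $(1-\lambda)\pi$. For this kernel,
\[
\sigma^2(\varphi)=\mathbb{V}_\pi(\varphi)+\frac{2\lambda}{1-\lambda}\ip\chi\varphi^2.
\]
The result follows from \eqref{eq:var}.

\subsubsection{Proof of Proposition \ref{prop:all}}

Let $F=F^u_a$ and $G=F^{\mathrm{NCE}}_a$. On their span, consider the non-negative quadratic forms
\[
Q(\varphi)=\pi(\varphi^2/w)-\pi(\varphi)^2+\tau^{-1}\sigma^2(\varphi),\qquad
Q_0(\varphi)=\pi(\varphi^2/w)-\pi(\varphi)^2+\tau^{-1}\mathbb{V}_\pi(\varphi).
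\]
We have $\alpha'Q_0\le Q\le\beta'Q_0$, with $\alpha'=\min(\alpha,1)$ and $\beta'=\max(\beta,1)$. Modulo the null space of $Q_0$, we may thus write $Q(\varphi)=Q_0(\varphi,A\varphi)$, where $A$ is self-adjoint for $Q_0$ and has its spectrum in $[\alpha',\beta']$.

Since $\pi((F-G)s)=0$, the argument of Lemma \ref{lem:id} gives $Q_0(F-G,G)=0$. By the Cauchy-Schwarz inequality,
\[
Q_0(G)^2=Q_0(F,G)^2\le Q(F)\,Q_0(G,A^{-1}G).
\]
By Lemma \ref{lem:kant}, $Q(G)\,Q_0(G,A^{-1}G)\le\kappa(\alpha',\beta')Q_0(G)^2$. Hence $Q(G)\le\kappa(\alpha',\beta')Q(F)$, which is also true when $Q_0(G)=0$. By \eqref{eq:var}, this is the claim.

\subsubsection{Proof of Proposition \ref{prop:mh}}

Let $L$ be the integral operator with kernel $p$. Fix $r_0\in\{r_-,r_+\}$, $\eta>0$, and a set $B\subset\{|r-r_0|\le\eta\}$ with $0<\pi(B)\le\eta$. Let $(\zeta_n)$ be independent symmetric signs under $\pi(\cdot\mid B)$, extended by zero outside $B$. This sequence is bounded and orthogonal, so its integral against any integrable function tends to zero. Hence $L\zeta_n\to0$ pointwise, and in $L^2(\pi)$ because $|L\zeta_n|\le1$.

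For large $n$, the function $e=\zeta_n/\sqrt{\pi(B)}\in\U$ thus satisfies $\|Pe-r_0e\|\le2\eta$ and $\|e\|_1\le\sqrt\eta$. As $\eta$ is arbitrary, $r_0\le\rho$. Moreover,
\[
\sigma^2(e)=2\ip e{(I-P)^{-1}e}-1=\iota(r_0)+O(\eta).
\]
So $\ai\le\iota(r_-)$ and $\bi\ge\iota(r_+)$, and the lower bound follows from Theorem \ref{thm:inf}.

Now suppose that $L$ is compact, and that $(e_n)$ concentrates. For each $j$, $r^je_n$ tends weakly to zero, so $\|L(r^je_n)\|\to0$. By induction on $j$, $\|P^je_n-r^je_n\|\to0$. This norm is at most $2\rho^j$, so we may sum over $j$ and obtain $\sigma^2(e_n)-\pi(\iota(r)e_n^2)\to0$. Hence $\ai=\iota(r_-)$ and $\bi=\iota(r_+)$, and Theorem \ref{thm:inf} applies again.

\subsubsection{Proof of Proposition \ref{prop:imh}}

The kernel is reversible, and it has the form of Proposition \ref{prop:mh} with
\[
p(x,y)=\min\{q(x),q(y)\}=\int_0^\infty\one\{q(x)>z\}\,\one\{q(y)>z\}\,\dd z.
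\]
The integral representation shows that $P$ is a positive operator. The bound $p\ge1/M$ shows that (X) holds with $\rho\le1-1/M$. Hence $1\le\alpha$ and $\beta\le2M-1$.

Next, $r(x)=\phi(q(x))$, where $\phi(z)=1-\pi(\min(z,q))$ is continuous and non-increasing. It equals $1-1/M$ at the essential infimum of $q$, and tends to zero at its essential supremum. Thus $r_-=0$ and $r_+=1-1/M$. Proposition \ref{prop:mh} and Theorem \ref{thm:sup} now give
\[
\kappa(1,2M-1)\le c_\tau\le C_\tau\le\kappa(1,2M-1)=\frac{M^2}{2M-1}.
\]

\end{document}
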